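# Uniform Sampling of Unstable Periodic Orbits in Polynomial Time with Replica Exchange Monte Carlo

Claude

*Autonomous unpublished manuscript*

**Abstract.** A replica exchange method on initial conditions is shown to sample the unstable periodic points of period $n$ in time polynomial in $n$. The samples are uniform up to an exponentially small error, and the same runs estimate the number of these points. The result holds, for $n$ in an arithmetic progression, for every $C^\infty$ map of a torus or trapping box that has positive entropy and does not expand area. Hyperbolicity, invertibility and symbolic dynamics are not assumed. Examples include the logistic, standard and Hénon maps.

## 1. Introduction

Unstable periodic orbits (UPOs) organize chaotic motion. Their number grows exponentially with the period, so long orbits have to be sampled rather than listed. A sampler is useful when we know both the distribution it produces and the time it needs.

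Yanagita and Iba [1] proposed to sample initial conditions by replica exchange Monte Carlo (REM), with moves on many length scales and an energy such as $\log(|f^n(x)-x|+\epsilon)$. Their evidence for efficiency was numerical. Their ensemble also gives very unequal weights to different orbits (Section 2.2).

In this paper we keep their state vector and their type of move, and change the ensemble. We prove that the resulting chain relaxes in polynomial time and yields uniformly distributed UPOs. Critical points, homoclinic tangencies, sinks and elliptic islands are all allowed.

Earlier work falls into three groups. The first finds UPOs by deterministic searches [2,3], aiming at complete lists, which have exponential size.

The second uses Monte Carlo. Kawasaki and Sasa [4] sample UPOs of a model whose symbolic dynamics is known. Trajectories are weighted by their instability in [5,6]. The closest results on efficiency are those of Leitão, Lopes and Altmann [7,8]. They observe polynomial scaling for Lyapunov exponents and escape times, and derive it for the tent map through a symbolic model. We know of no earlier proof of polynomial mixing, or of polynomial-time uniform sampling of UPOs, for a general class of nonhyperbolic maps.

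The third group is smooth ergodic theory. It provides growth rates of hyperbolic periodic points [9,10] and, for surface diffeomorphisms, strong positive recurrence [11] and a prime orbit theorem [12]. These works do not give a sampler.

Several ingredients below are borrowed. The moves come from [13] and the exchange rule from [14]. The reference weight is the integrand of Kozlovski's entropy formula [15], and the determinant in the acceptance step is that of the Kac–Rice formula. Walks on trees of partial trajectories go back to [16]. The dynamical estimates adapt Yomdin's method [17], Burguet's geometric times [18], Katok's closing argument [19], and the orbit decompositions of Climenhaga and Thompson [20].

Section 2 describes the method, and Section 3 gives the theorem and examples. Sections 4–7 contain the proof. Section 8 discusses what remains open.

## 2. Method

### 2.1 State Vector

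Let $f$ be a $C^\infty$ self-map of $\mathbb T^d=\mathbb R^d/\mathbb Z^d$ with topological entropy $h>0$. We assume

$$\|\Lambda^2Df(x)\|\le1\quad\text{for all }x. \tag{1}$$

This is no restriction for $d=1$, and means $|\det Df|\le1$ for $d=2$. Fix $L\ge e$ with $\|Df\|\le L$. At most one Lyapunov exponent is positive, so Ruelle's inequality [21] gives $h\le\log L$.

Fix any $\chi\in(0,h)$. The set to be sampled is

$$P_n=\{p:\ f^n(p)=p,\ Df^n(p)\text{ has an eigenvalue of modulus}\ge e^{\chi n}\}.$$

Some cutoff is needed, because a smooth map can have infinitely many neutral points of period $n$. Put

$$\eta=\chi/2,\qquad\alpha=\eta/5,\qquad\zeta=\alpha/40 .$$

A state is $X=(x,T)$, with an initial condition $x\in\mathbb T^d$ and a duration $T\in\{0,\dots,n\}$.

### 2.2 Energy Function and Gibbs Distribution

Consider the density $(|f^n(x)-x|+\epsilon)^{-\beta}$ of [1], with $\beta>d$ and $\epsilon\to0$. By the change of variables $x\mapsto f^n(x)-x$, a nondegenerate periodic point receives weight proportional to $1/|\det(I-Df^n)|$. For a map with two full linear branches of slopes $3$ and $3/2$, this weight concentrates on orbits that use the first branch a third of the time. These are only about $1.89^n$ of the $2^n$ points.

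We use instead the energy $E(X)=T$, with a reference weight $W$:

$$\pi_\beta(x,T)=\frac{e^{-\beta T}W_T(x)}{\Xi(\beta)},\qquad W_T(x)=\max(1,\|Df^T(x)\|). \tag{2}$$

Here $\Xi(\beta)=\sum_{T\le n}e^{-\beta T}Z_T$ and $Z_T=\int W_T\,dx$.

### 2.3 Metropolis Moves and Replica Exchange

A Metropolis update uses one of two symmetric proposals, each with probability $1/2$.

1. Draw $x'$ uniformly and keep $T$.
2. Choose a coordinate and an integer $\nu\in[0,\lceil n\log_2L\rceil]$ uniformly. Add to that coordinate a uniform number in $[-2^{-\nu},2^{-\nu}]$, and draw $T'$ uniformly.

The replicas have $\beta_m=m/n$ for $0\le m\le\lceil n\log L\rceil$. They start independently with $T=0$ and uniform $x$.

A step of the chain does nothing with probability $1/2$. With probability $1/4$ it updates a uniformly chosen replica. With probability $1/4$ it picks a uniformly chosen pair and exchanges their states with probability $\min(1,e^{\Delta\beta\Delta T})$.

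### 2.4 Extraction of Periodic Orbits

Periodic orbits are the zeros of the multiple-shooting map

$$\Phi(\mathbf x)_j=x_j-f(x_{j-1}),\qquad j\in\mathbb Z/n .$$

Put $a_j=e^{-\alpha\,\mathrm{dist}(j,n\mathbb Z)}$ and $\|y\|_a=\max_j|y_j|_\infty/a_j$. Let $\kappa(x)\in(0,\infty]$ be the norm of $D\Phi^{-1}$, from $\|\cdot\|_{a^2}$ to $\|\cdot\|_a$, at $(x,fx,\dots,f^{n-1}x)$. It is a weighted maximal row sum of an inverse matrix.

Set $\rho=n^{-4}$ and $\varphi=\min(1,\max(0,2-\kappa/n))$. At the end of a run, take the state $(x,T)$ of the replica with $\beta=0$.

1. Reject unless $T=n$, $|f^n(x)-x|<\rho$ and $\kappa(x)\le4n$.
2. Continue with probability $|\det(I-Df^n(x))|/(2^dW_n(x))$.
3. Apply Newton's method for $\Phi=0$ to the orbit of $x$, obtaining a periodic point $p$.
4. Accept with probability $\varphi(p)/\max(1,\sum_{j<n}\varphi(f^jp))$. Output $f^jp$ for a uniformly chosen $j<n$.

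The number in step 2 is at most one. Indeed $\det(I-A)=\sum_k(-1)^k\mathrm{tr}\,\Lambda^kA$, and (1) gives $\|\Lambda^kDf^n\|\le1$ for $k\ge2$.

We count operations in real arithmetic. A step of the chain needs $O(n)$ evaluations of $f$ and $Df$. We identify the result of step 3 with its limit. This is harmless, since the convergence is quadratic and $\varphi$ is Lipschitz in the orbit with constant $e^{O(n)}$.

## 3. Sampling of Unstable Periodic Orbits

### 3.1 Main Result

**Theorem.** *There are an integer $n_*\ge1$ and constants $C,c>0$, depending on $f,\chi,L$, such that the following hold for every multiple $n\ge C$ of $n_*$ and every $\delta\in(0,1/2)$.*

1. *The REM chain has spectral gap at least $n^{-C}$.*
2. *After a run of at least $n^C\log(1/\delta)$ steps, the extraction succeeds with probability at least $n^{-C}$. Given success, the output is within total variation distance $\delta+e^{-cn}$ of the uniform distribution on $P_n$.*
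3. *We have $|P_n|\ge ce^{hn}$. In $(n/\delta)^C$ steps, $|P_n|$ can be estimated to relative error $\delta+e^{-cn}$ with probability at least $3/4$.*

The integer $n_*$ cannot be omitted: a map that interchanges two chaotic bands may have almost no orbits of odd period.

### 3.2 Logistic, Standard and Hénon Maps

The standard map on $\mathbb T^2$ satisfies (1) directly.

Suppose that $f$ satisfies (1) on a box $Q$ and maps $Q$ into its interior. Rescale $Q$ to a small box in $\mathbb T^d$. Choose a smooth coordinatewise map $\iota:\mathbb T^d\to Q$, with slopes in $[-1,1]$, that is the identity near $f(Q)$. Then $f\circ\iota$ satisfies (1) and has the same entropy and periodic orbits. This covers $x\mapsto ax(1-x)$, apart from the fixed point $0$, at every $a\in(1,4)$ with positive entropy.

For the Hénon map $H(x,y)=(1-ax^2+by,\,x)$ with $a>0$ and $|b|\le1$, choose $R$ with $1-aR^2+2R\le-3R$. Let $\iota$ be smooth with $0\le\iota'\le1$, equal to the identity on $[-R,R]$ and to $\pm2R$ beyond $\pm3R$. The map $H(\iota x,\iota y)$ satisfies (1) and has a trapping box. Any of its orbits that reaches $|x|\ge R$ falls onto one superattracting fixed point, while all bounded full orbits of $H$ stay in $|x|<R$. The theorem therefore applies to every such $H$ with positive entropy.

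## 4. Length Scales along a Line

From now on $C,c>0$ are constants independent of $n$, which may change from line to line.

### 4.1 Scale Function

For a line $s\mapsto x+su$ with $|u|=1$, put $\gamma_k(s)=f^k(x+su)$ and $w_k=|\gamma_k'|$. Near a fold, $1/w_k$ is not the scale on which $\gamma_k$ varies, so we include higher derivatives. Fix an integer $r$ with $Le^{-r\eta}\le1/2$, and define

$$V_k(s)=\max_{0\le j\le k}\ \max_{1\le q<r}\ e^{\eta(k-j)}|\gamma_j^{(q)}(s)|^{1/q}.$$

Call $k$ a *record* at $s$ if the maximum is attained with $j=k$. The *$k$-length* of an interval is the integral of $V_k$ over it. A *$k$-cell* is an interval of $k$-length at most a small constant $c_0$.

**Lemma 1.** *Uniformly over all lines:*

(a) *$V_0=1$, $V_k\le CL^k$, and $e^\eta V_k\le V_{k+1}\le C_1V_k$ for some $C_1\ge L$.*

(b) *$|\gamma_k^{(q)}|\le CV_k^q$ for $1\le q\le r$, and $|(\log V_k)'|\le CV_k$ almost everywhere. In particular, $V_k$ varies by a factor at most $2$ on a $k$-cell.*

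(c) *Suppose $k$ is a record at some point of a $k$-cell $I$, and $0<b<1/4$. Then $\{s\in I:w_k<bV_k\}$ is covered by $r$ intervals of $k$-length $Cb^{1/r}$.*

*Proof.* For $q\le r$, the chain rule expresses $\gamma_{k+1}^{(q)}-Df\,\gamma_k^{(q)}$ through products of lower derivatives of total order $q$. Induction gives $|\gamma_k^{(q)}|\le CL^{qk}$, and also

$$|\gamma_{k+1}^{(q)}|\le L|\gamma_k^{(q)}|+CV_k^q .$$

This proves (a). It also shows that $z_k=|\gamma_k^{(r)}|/V_k^r$ satisfies $z_{k+1}\le z_k/2+C$, so $z_k$ is bounded.

Where $(j,q)$ attains the maximum defining $V_k$, we have $|\gamma_j^{(q)}|=V_j^q$. The logarithmic derivative of that term is at most $|\gamma_j^{(q+1)}|/|\gamma_j^{(q)}|\le CV_j\le CV_k$ in modulus. This proves (b).

For (c), let $|\gamma_k^{(q)}|=V^q$ at the record point, where $V$ is the value of $V_k$ there. By (b), if $c_0$ is small, the component $G$ of $\gamma_k$ in a suitable direction has $G^{(q)}\ge V^q/2$ on $I$. If $q=1$, the set is empty.

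Otherwise, suppose the set contains $q$ points at mutual distances at least $t/V$. The divided difference of $G'$ at these points gives

$$\frac{V^q}{2(q-1)!}\le\frac{2qbV}{(t/V)^{q-1}},$$

so $t\le Cb^{1/r}$. For larger $t$, a maximal separated subset has fewer than $q$ points, and this gives the cover. ∎

### 4.2 Cost of a Time Window

Consider a property that a window $[k,k+\ell]$ may have at a point $s$. Its *cost* is the number of $(k+\ell)$-cells needed to cover the points of a $k$-cell that have the property, maximized over lines, $k$ and cells. The cost of a concatenation of windows is at most the product of their costs.

Let $N(\ell)$ be the cost when no property is imposed. It is finite and submultiplicative, so $h'=\lim\ell^{-1}\log N(\ell)$ exists.

Call $k$ *regular* at $s$ if $w_k(s)\ge b_0V_k(s)$.

**Lemma 2.** *If $b_0>0$ is small enough, the property that $k+1,\dots,k+\ell$ are all irregular has cost at most $Ce^{\chi\ell}$.*

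*Proof.* Fix $\ell_0$, and sort the points of a $k$-cell by their first record $j\in(k,k+\ell_0]$. At points with first record $j$, we have $V_j\le C_1e^{\eta(j-k)}V_k$. Since $1/V_j$ is Lipschitz, these points are covered by $Ce^{\eta(j-k)}$ $j$-cells, each containing one of them.

By Lemma 1(c), the points of such a cell where $j$ is irregular lie in $r$ intervals of $(k+\ell_0)$-length at most $CC_1^{\ell_0}b_0^{1/r}$. For small $b_0$, these are $(k+\ell_0)$-cells. Points with no record have $V_{k+\ell_0}=e^{\eta\ell_0}V_k$ and need $Ce^{\eta\ell_0}$ cells.

The total is at most $Ce^{\eta\ell_0}$, with $C$ independent of $\ell_0$. Choose $\ell_0$ so that this is at most $e^{\chi\ell_0}$, then choose $b_0$, and concatenate blocks of length $\ell_0$. ∎

We decrease $b_0$ so that, in Lemma 1(c), regular points fill at least half of $I$ whenever its $k$-length is at least $c_0/2$.

## 5. Shadowing and Growth

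### 5.1 A Linear Estimate

We use the Newton–Kantorovich theorem in the following form. Let $S\subset\mathbb Z/n$ be nonempty and put $a_j=e^{-\alpha\,\mathrm{dist}(j,S)}$. As a map from $\|\cdot\|_a$ to $\|\cdot\|_{a^2}$, $\Phi$ has a Lipschitz derivative, uniformly in $n$ and $S$. Hence there is $c_1>0$ such that:

**(NK)** If $\|D\Phi(\mathbf x)^{-1}\|\le\kappa$ with $\kappa\ge1$, and $e_0=\|\Phi(\mathbf x)-g\|_{a^2}\le c_1^2/(2\kappa^2)$, then Newton's method converges quadratically to a solution of $\Phi=g$ within distance $2\kappa e_0$. It is the only solution within distance $c_1/\kappa$, and $\|D\Phi^{-1}\|\le2\kappa$ there.

The inverse is controlled by the next lemma, which is where (1) is exploited. Superscripts $\parallel$ and $\perp$ denote components relative to $\xi_j$.

**Lemma 3.** *On $[k,k']$, suppose that $\|A_j\|\le2L$, $\|\Lambda^2A_j\|\le e^{\eta/2}$ and $A_j\xi_j=\lambda_j\xi_{j+1}$ with $\lambda_j\ge e^\eta$. Suppose that $1/M_j\le|\xi_j|\le1$, where $|\log(M_{j+1}/M_j)|\le\alpha/2$. If $y_j-A_{j-1}y_{j-1}=g_j$, then*

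$$|y_j|\le CM_j^2\Big(\sum_ie^{-\eta|i-j|/2}|g_i|+e^{-\eta(j-k)/2}|y_k^\perp|+e^{-\eta(k'-j)/2}|y_{k'}^\parallel|\Big). \tag{3}$$

*Proof.* Write $y_j=t_j\xi_j+y_j^\perp$ and $\omega_j=\xi_j\wedge y_j$. Then $|y_j^\perp|\le M_j|\omega_j|$. From $\omega_{j+1}=\lambda_j^{-1}\Lambda^2A_j\,\omega_j+\xi_{j+1}\wedge g_{j+1}$, and by projection on $\xi_{j+1}$, we get

$$|\omega_{j+1}|\le e^{-\eta/2}|\omega_j|+|g_{j+1}|,\qquad |t_{j+1}-\lambda_jt_j|\le M_{j+1}(2L|y_j^\perp|+|g_{j+1}|).$$

Iterate the first inequality forward from $k$. Iterating the second backward from $k'$ gives

$$|t_j|\le CM_j^2\Big(e^{-(\eta-\alpha)(k'-j)}|y_{k'}^\parallel|+\sum_{i>j}e^{-(\eta-\alpha)(i-j)}(|\omega_{i-1}|+|g_i|)\Big).$$

Since $\eta-\alpha>\eta/2$, substitution yields (3). ∎

Since $2\alpha<\eta/2$, our weights satisfy $\sum_ie^{-\eta|i-j|/2}a_i^2\le Ca_j^2$.

### 5.2 From Orbits to Lines

For a unit vector $u$ at $x$, put

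$$u_j=Df^j(x)u,\qquad U_j=\max_{0\le i\le j}e^{\eta(j-i)}|u_i|,\qquad\xi_j=u_j/U_j .$$

Say that $(x,u)$ is *$\Gamma$-tempered up to $m$* if $|\xi_j|\ge\Gamma^{-1}e^{-\zeta j}$ for $j\le m$. Let $m_\Gamma(x)$ be the supremum of such $m$ over all $u$.

**Lemma 4.** *Given $\Gamma\ge1$ and $\tau>0$, there is a finite family of lines with the following property. If $(x,u)$ is $\Gamma$-tempered up to $m$, then some $s\in[-1,1]$ on one of the lines satisfies*

$$\mathrm{dist}(\gamma_j(s),f^jx)\le\tau e^{-\alpha j},\qquad \tfrac12\le w_j(s)/|u_j|\le2\qquad(j\le m).$$

*If temperedness fails at $m+1$, then also $w_{m+1}(s)\le Ce^{-\zeta m}V_{m+1}(s)$.*

*Proof.* Take lines whose base points and directions form an $\epsilon_0$-net, and choose one close to $(x,u)$. Put $A_j=Df(f^jx)$ and $\lambda_j=U_{j+1}/U_j$. We solve for $y_j=\gamma_j(s)-f^jx$, imposing $y_m^\parallel=0$.

The orbit equation says that $y_j-A_{j-1}y_{j-1}$ is a quadratic remainder. The condition of starting on the line makes $y_0^\perp$ an affine function of $y_0^\parallel$ with coefficients $O(\epsilon_0)$.

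Apply Lemma 3 with $M_j=\Gamma e^{\zeta j}$ and $a_j=e^{-\alpha j}$. The linear boundary value problem has a unique solution, with $\|y\|_a\le C\Gamma^2(\|g\|_{a^2}+|y_0^\perp|)$. For small $\epsilon_0$, the contraction principle gives a solution of the nonlinear problem with $|y_j|\le\epsilon_1e^{-\alpha j}$, where $\epsilon_1=C\Gamma^2\epsilon_0$.

The vectors $v_j=\gamma_j'(s)/U_j$ satisfy $v_{j+1}=\lambda_j^{-1}(A_j+E_j)v_j$, with $\|E_j\|\le C\epsilon_1e^{-\alpha j}$. Write $v_j=t_j\xi_j+v_j^\perp$. As long as the earlier $|v_i|$ are at most $2$, the computation in Lemma 3 gives

$$|\xi_j\wedge v_j|\le C\epsilon_1e^{-\alpha j},\qquad|v_j^\perp|\le C\Gamma\epsilon_1e^{-(\alpha-\zeta)j},\qquad|t_j-t_{j-1}|\le C\Gamma^2\epsilon_1e^{-(\alpha-2\zeta)j}.$$

For small $\epsilon_0$ it follows that $|t_j-1|\le1/4$ and $|v_j^\perp|\le|\xi_j|/4$. This closes the induction and proves the first claim.

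If temperedness fails at $m+1$, then $|v_{m+1}|\le2|\xi_{m+1}|+Ce^{-(\alpha-\zeta)m}\le Ce^{-\zeta m}$. Also $U_{m+1}=e^\eta U_m\le2V_{m+1}(s)$. ∎

An *$m$-tube* is a set whose images under $f^j$, $0\le j<m$, have diameter at most $3\tau$. For fixed $\tau$, the torus is covered by $e^{hm+o(m)}$ tubes. Because $w_j\le V_m$, the points that follow some orbit from a given $m$-cell within distance $\tau$ lie in $C/\tau$ tubes.

Let $\mu$ be ergodic with entropy greater than $\eta$. Its top exponent exceeds $\eta$ by Ruelle's inequality. Oseledets' theorem then shows that

$$\text{for }\mu\text{-almost every }x\text{ there is }\Gamma\text{ with }m_\Gamma(x)=\infty. \tag{4}$$

By Lemma 4, a fixed set of positive measure is covered by $C_\tau N(m)$ $m$-tubes for every $m$. The Brin–Katok formula [22] gives $h(\mu)\le h'$. Hence $h'\ge h>\chi$ by the variational principle.

### 5.3 Anchors

Fix $\varepsilon\in(0,1]$ with $C_1^\varepsilon\le e^{\alpha/2}$, and let $K$ be large. At a point $s$, let $D_j\ge0$ be the waiting time from $j$ to the first regular time at or after $j$.

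In a window with regular endpoints, a regular time $t$ is an *anchor* if $D_j\le K+\varepsilon|j-t|$ throughout the window. Since $w_{j+1}\le Lw_j$, this implies

$$w_j/V_j\ge b_0L^{-D_j}\ge ce^{-\alpha|j-t|/2}. \tag{5}$$

The window is *good* if both endpoints are anchors, and *barren* if no interior time is an anchor. Any two anchors of a window bound a good window. The anchors also cut the window into barren pieces, because an interior anchor of a piece would be an anchor of the whole.

**Lemma 5.** *If $K$ is large, there is $\theta\in[\chi,h')$ such that barren windows of length $\ell$ have cost at most $Ce^{\theta\ell}$.*

*Proof.* Call a maximal run $H$ of irregular times long if $|H|>K$. An interior regular time is not an anchor, so it lies within $|H|/\varepsilon$ of some long run $H$. Every other interior time is in a long run or is followed within $K$ steps by a regular time. Thus the long runs have total length at least $\varepsilon(\ell-K-1)/5$.

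There are at most $\ell/K$ long runs. Their positions can be chosen in $Ce^{o_K(1)\ell}$ ways, where $o_K(1)\to0$ as $K\to\infty$.

Use Lemma 2 on these runs, and $N(i)\le C_\sigma e^{(h'+\sigma)i}$ between them. Each choice costs at most

$$C_K(CC_\sigma)^{\ell/K+1}\exp\big[(h'+\sigma-\varepsilon(h'-\chi)/5)\ell\big].$$

Take $\sigma$ small and then $K$ large. The lemma follows with $\theta=h'-\varepsilon(h'-\chi)/10$. ∎

### 5.4 Growth Estimates

**Proposition 6.** *We have $h'=h$ and $N(\ell)\le C(1+\ell)^Je^{h\ell}$ for some $J$. There is $n_*$ such that, for all large multiples $n$ of $n_*$, at least $ce^{hn}$ points of period $n$ have $\kappa\le C$.*

*Proof.* **Separation.** Let $[k,k']$ be good at $s$, and put $a_j=e^{-\alpha\min(j-k,\,k'-j)}$. We claim that there are $c_2,\tau_1>0$ with the following property. If $V_k(s)|s-s'|\le c_2$, and $\mathrm{dist}(\gamma_j(s),\gamma_j(s'))\le\tau_1a_j$ throughout the window, then $V_{k'}(s)|s-s'|\le c_2$.

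Suppose that $j<k'$ is regular and $V_j(s)|s-s'|\le c_2$. For small $c_2$, Taylor's formula and Lemma 1(b) bound the distance at time $j$ below by $b_0V_j(s)|s-s'|/2$. Hence $V_j(s)|s-s'|\le2\tau_1a_j/b_0$. Up to the next regular time, $V$ grows by a factor at most $C_1^{K+2}a_j^{-1/2}$. For small $\tau_1$ the claim follows by induction.

**Closing.** Partition $\mathbb T^d\times\{b_0\le|\xi|\le1\}$ into finitely many sets of diameter at most $\tau_2$. The *type* of a regular time $j$ is the set containing $(\gamma_j,\gamma_j'/V_j)$. Each good window of length $\ell\ge1$, on any line, defines a directed edge of length $\ell$ between its end types.

A closed path of length $n$ gives a periodic pseudo-orbit, with errors at most $\tau_2$ on the set $S$ of junctions. Multiply the last derivative of each window by a matrix within $\tau_2/b_0$ of the identity, so that the vectors $\xi_j=\gamma_j'/V_j$ match at the junctions.

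By (5), Lemma 3 applies with $M_j=Ca_j^{-1/2}$, where $a_j=e^{-\alpha\,\mathrm{dist}(j,S)}$. For periodic $y$, let the endpoints in (3) tend to infinity. This gives $\|y\|_a\le C\|g\|_{a^2}$, with $C$ independent of $\tau_2$. Undoing the modification changes the operator by $O(\tau_2)$. For small $\tau_2$, (NK) therefore gives a periodic orbit within $\tau_1a_j/4$ of the pseudo-orbit, with $\|D\Phi^{-1}\|\le C$.

**Upper bound.** For a strongly connected component $\mathcal K$ of the graph, let $G(\ell)$ be the cost of good windows with both end types in $\mathcal K$. Set $G(0)=1$.

Take a cell realizing $G(\ell)$. Divide it into boundedly many intervals on which $V_k(s)|s-s'|\le c_2$, and sort the points by end types. The separation claim gives at least $cG(\ell)$ windows with common end types, any two of which differ by more than $\tau_1a_j$ at some interior time.

Append a fixed return path, of bounded length $i$, and concatenate $q$ of the resulting loops with independent choices. Closing them gives $(cG(\ell))^q$ orbits of length $q(\ell+i)$, separated at a scale independent of $q$. The definition of entropy yields $G(\ell)\le Ce^{h\ell}$.

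Now take any window. Remove its initial and final irregular runs, and consider the anchors of what remains. Their types follow a path, so they visit each component in one consecutive stretch. The window therefore splits into boundedly many pieces, each irregular, barren, or good within one component. Summing over the cut points gives

$$N(\ell)\le C(1+\ell)^Je^{\max(h,\theta)\ell}.$$

Since $\theta<h'$ and $h\le h'$, we obtain $h'=h$ and the stated bound.

**Lower bound.** The same decomposition shows that, for some $\mathcal K$, the bounded sequence $Q(\ell)=e^{-h\ell}G(\ell)$ does not decay exponentially. Put $\sigma=h-\theta$. Cut a good window at the nearest anchors on either side of a given time. Their types lie in $\mathcal K$, so

$$Q(m+m')\le C\sum_{i\le m,\ i'\le m'}Q(m-i)\,e^{-\sigma(i+i')}\,Q(m'-i').$$

Define $\bar Q(m)=\max_{0\le i\le m}e^{-\sigma i/2}Q(m-i)$. The right side is at most $C\bar Q(m)\bar Q(m')$. Using $Q(0)=1$, it follows that $\bar Q(m+m')\le C\bar Q(m)\bar Q(m')$.

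If $C\bar Q(m)<1$ for some $m$, then $Q$ would decay exponentially. Hence $\bar Q\ge1/C$. Since $Q$ is bounded, $Q(\ell)\ge c$ on a set of integers with bounded gaps.

Let $n_*$ be the greatest common divisor of the lengths of closed paths in $\mathcal K$. Between two types of $\mathcal K$, all sufficiently large lengths in the appropriate residue class occur. For a large multiple $n$ of $n_*$, choose $\ell$ with $Q(\ell)\ge c$ and with $n-\ell$ large but bounded. Close the $cG(\ell)$ separated windows by a return path of length $n-\ell$. All junctions are within bounded distance of $0$, so the weights are comparable to those defining $\kappa$. ∎

## 6. Weights of the Periodic Orbits

### 6.1 Distribution of the Output

Let $v_\rho$ be the volume of a ball of radius $\rho$. For a point of period $n$, put $\psi(p)=\min(1,\sum_{j<n}\varphi(f^jp))$.

**Lemma 7.** *For large $n$, in equilibrium, the probability of the output $p$ is*

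$$\frac{v_\rho}{2^d\,n\,\Xi(0)}\,\psi(p). \tag{6}$$

*At most $Cn^{4d+1}e^{\chi n}$ points outside $P_n$ have $\psi>0$. If $n_*$ divides $n$, then $Z_n\ge cv_\rho e^{hn}$.*

*Proof.* Let $\kappa(p)\le2n$. Let $B(p)$ be the set of $x$ that pass step 1 and have Newton limit $p$. These sets are disjoint.

For $|z|<\rho$, apply (NK) at $p$, with $g_0=z$ and all other $g_j=0$. This gives an orbit with $x-f^nx=z$ and $\kappa(x)\le4n$. Uniqueness in (NK) at $x$ shows that $x\in B(p)$. Conversely, the orbit of any $x\in B(p)$ is within $8n\rho$ of that of $p$, so uniqueness at $p$ shows that it arises in this way.

Thus $x\mapsto x-f^nx$ maps $B(p)$ bijectively onto the ball, and

$$\int_{B(p)}|\det(I-Df^n)|\,dx=v_\rho. \tag{7}$$

Step 4 is therefore reached at $p$ with probability $v_\rho/(2^d\Xi(0))$. Averaging over the shift gives (6). Summing (7) over the points of Proposition 6 gives the bound on $Z_n$.

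On $B(p)$ we have $D\Phi(x)=D\Phi(p)(I+E)$, where $E$ has operator norm at most $Cn^{-2}$ for $\|\cdot\|_a$. The matrices have size $nd$, and $\det D\Phi=\det(I-Df^n)$. Hence the integrand in (7) is at most twice its value at $p$.

By (1), at most one eigenvalue of $Df^n(p)$ has modulus above one. If $p\notin P_n$, the integrand is thus at most $2^{d+1}e^{\chi n}$, and $\mathrm{vol}\,B(p)\ge cv_\rho e^{-\chi n}$. Disjointness bounds the number of such $p$, and shifts contribute a factor $n$. ∎

### 6.2 Almost No Orbit Is Missed

The next lemma is a form of periodic expansiveness [9,10]. We derive the version needed here from two results of Yomdin and Gromov [17].

**(Y1)** Let $q\ge1$ and $\sigma>(d/q)\log L$. Every Bowen ball of length $n+1$ and small enough fixed radius is covered by the images of $Ce^{\sigma n}$ maps $\phi:[0,1]^d\to\mathbb T^d$. All $f^j\circ\phi$, $0\le j\le n$, have derivatives of orders $1,\dots,q$ bounded by one.

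**(Y2)** If $G:[0,1]^d\to\mathbb R^d$ has $\|D^qG\|\le1$, then $\int_{|G|<1}|\det DG|\le C(q,d)$.

**Lemma 8.** *For every $\sigma>0$ there is $\tau>0$ such that, for large $n$, each $n$-tube contains at most $e^{\sigma n}$ points of $P_n$.*

*Proof.* Put $F=f^n-\mathrm{id}$. At $p\in P_n$, one multiplier has modulus at least $e^{\chi n}$, and the others have modulus at most $e^{-\chi n}$. Thus $|\det DF(p)|\ge1$ and $\|DF(p)^{-1}\|\le e^{Cn}$. Also $\|D^2F\|\le e^{Cn}$.

By the inverse function theorem, these points have disjoint neighbourhoods, of radius at most $L^{-2n}$, whose images contain the ball of radius $\varrho=e^{-C_2n}$. Here $C_2$ does not depend on $q$. The neighbourhoods of the points in one tube lie in a Bowen ball of radius $4\tau$.

Cut each cube of (Y1) into $C\varrho^{-d/q}$ subcubes, and apply (Y2) to the rescaled maps $F\circ\phi/\varrho$. The integral of $|\det DF|$ over the part of the Bowen ball where $|F|<\varrho$ is then at most $Ce^{\sigma'n}\varrho^{d-d/q}$, for any fixed $\sigma'>(d/q)\log L$. Each periodic point contributes at least $c\varrho^d$. Take $q$ large. ∎

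**Proposition 9.** *For some $c>0$ and all large $n$, at most $e^{(h-c)n}$ points of $P_n$ have $\psi<1$.*

*Proof.* These points form an invariant set $Y_n$ on which $\kappa>n$. Suppose that $|Y_n|\ge e^{(h-o(1))n}$ along a subsequence. We shall find a point of $Y_n$ with bounded $\kappa$.

**The limit measure.** Pass to a further subsequence along which the uniform measures $\mu_n$ on $Y_n$ converge to $\mu$. Given $\sigma>0$, take a fine partition $\mathcal A$ with $\mu$-null boundaries. Invariance and Lemma 8 give, for fixed $q$,

$$q^{-1}H_{\mu_n}(\mathcal A^q)\ge n^{-1}H_{\mu_n}(\mathcal A^n)\ge h-\sigma-o(1),$$

where $\mathcal A^q$ is the $q$-step refinement. Hence $\mu$, and almost all its ergodic components, have entropy $h$.

By (4), for any $\vartheta>0$ there is $\Gamma$ with $\mu(m_{\Gamma/2}=\infty)>1-\vartheta$. This set lies in the interior of $\{m_\Gamma\ge m_0\}$ for every $m_0$. Call a time $t$ *short* for $p$ if $m_\Gamma(f^tp)<m_0$. For large $n$, at least half of $Y_n$ has at most $2\vartheta n$ short times per period. We keep only these points.

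**Loss of temperedness is rare.** Put $m^+=m+\lfloor\zeta m/(2\log L)\rfloor\le1.01m$. If $m_\Gamma(x)=m$ is large, the point $s$ of Lemma 4 is irregular at all times $m+1,\dots,m^+$. Its orbit follows that of $x$ within $\tau$ up to time $m^+$.

By Lemma 2 and Proposition 6, the set $\{m_\Gamma=m\}$ is therefore covered by

$$C_{\Gamma,\tau}N(m)e^{\chi(m^+-m)}\le e^{(h-c_3)m^+} \tag{8}$$

$m^+$-tubes, for $m\ge m_0$ with $m_0$ large. Here $c_3=(h-\chi)\zeta/(4\log L)$ does not depend on $\Gamma$ or $\tau$.

We choose the parameters in the order $\tau,\vartheta,\Gamma,m_0$. The first is given by Lemma 8 with $\sigma=\min(c_3,h-\theta)/400$.

**First exclusion.** Let $\bar m=\lfloor0.9n\rfloor$, and call $t$ *open* if $m_\Gamma(f^tp)\ge\bar m$. Suppose that no time in $[0,n/100]$ is open. Starting at $0$, cut off successive blocks: of length $1$ at a short time $t$, and of length $m_\Gamma(f^tp)^+$ otherwise. Stop at the first endpoint $t_1>n/100$. Then $t_1<n$, and there are at most $(2\vartheta+1/m_0)n$ blocks.

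For each choice of blocks, (8) covers the corresponding points by

$$(C\tau^{-d})^{2\vartheta n}\,e^{(h-c_3)t_1}\,e^{h(n-t_1)+o(n)}$$

$n$-tubes. For small $\vartheta$ and large $m_0$, the sum over all choices is at most $e^{(h-c_3/200)n}$. Apply Lemma 8 and sum over the $n$ shifts. After discarding an exponentially small fraction of $Y_n$, we may assume that every time interval of length $n/50$ contains an open time.

**Second exclusion.** At an open time, take the point $s$ of Lemma 4 for the length $\bar m$. Suppose that $[0,\bar m]$ contains a barren window or an irregular run of length at least $n/50$. By Lemmas 2 and 5 and Proposition 6, this has cost at most $n^Ce^{h\bar m-(h-\theta)n/50}$.

Cover the rest of the period by $e^{h(n-\bar m)+o(n)}$ tubes and apply Lemma 8. These points also form an exponentially small fraction of $Y_n$, and we discard them.

For a remaining point $p$, let $k'$ be the last regular time of $s$ in $[0,\bar m]$. The window $[0,k']$ has an anchor within $n/50$ of $0.45n$, hence at least $0.4n$ from both ends. Shift $p$ along its orbit so that this anchor is time $0$. Lemma 4 and (5) give, along the orbit of $p$ in this window,

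$$|\xi_j|\ge w_j/(4V_j)\ge ce^{-\alpha|j|/2}. \tag{9}$$

**Bounding $\kappa$.** Let $y$ be $n$-periodic, $g=D\Phi\,y$, and $\|g\|=\|g\|_{a^2}$, with the weights of Section 2.4. Each $j$ is at least $0.4n$ from both ends of some window $[t,t+\bar m]$ with $t$ open. Apply (3) there with the constant $M=\Gamma e^{\zeta n}$:

$$|y_j|\le Ce^{2\zeta n}\big(a_j^2\|g\|+e^{-\alpha n}\max_i|y_i|\big).$$

For large $n$ this gives $\max_i|y_i|\le Ce^{2\zeta n}\|g\|$. Since $e^{-\alpha n}\le a_j^2$ and $4\zeta=\alpha/10$, we get $|y_j|\le Ce^{\alpha n/10}a_j^2\|g\|$. This is at most $Ca_j\|g\|$ when $\mathrm{dist}(j,n\mathbb Z)\ge n/10$.

For $|j|\le n/10$, apply (3) with (9). Both ends of that window are at least $0.3n$ away, so

$$|y_j|\le Ca_j^{-1}\big(a_j^2+e^{-0.15\eta n+2\zeta n}\big)\|g\|\le Ca_j\|g\|.$$

Thus $\kappa(p)\le C$, contradicting $\kappa(p)>n$. ∎

## 7. Relaxation of the Markov Chain

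### 7.1 A Single Replica

**Proposition 10.** *For $\beta\ge h$, the Metropolis chain for (2) has spectral gap at least $cn^{-J-4}$.*

*Proof.* We use the unnormalized density $\pi=e^{-\beta k}W_k$, and write $\mathcal E$ for the corresponding Dirichlet form of a test function $F$.

For each coordinate direction $i$, put $\varpi_i=e^{-\beta k}\min(W_k,V_k)$, with $V_k$ computed in that direction. Then

$$e^{-\beta k}w_k\le\varpi_i\le\pi\le\sqrt d\,\sum_{i'}\varpi_{i'} .$$

**A forest of cells.** Fix a closed line in direction $i$. For each $k\le n$, partition it into $k$-cells of $k$-length at least $c_0/2$. On such a cell $I$ we have $V_k\asymp1/|I|$, so $\varpi_i\le Ce^{-\beta k}/|I|$.

For $k\ge1$, let $j<k$ be the last record before $k$ at the midpoint of $I$. The *parent* $I'$ of $I$ is the $j$-cell containing that midpoint. Lemma 1 gives

$$|I|\asymp e^{-\eta(k-j)}|I'|.$$

The regular points of a parent fill at least half of it, and on them $\varpi_i\ge ce^{-\beta j}/|I'|$. Let $\bar F(I')$ be the Lebesgue average of $F(\cdot,j)$ over these points.

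**One edge.** Since $|I'|\ge cL^{-n}$, one of the available step sizes is comparable to $|I'|$ and large enough to join any point of $I$ to any point of $I'$. The proposal density from $I\times\{k\}$ to $I'\times\{j\}$ is therefore at least $c/(n^2|I'|)$.

Since $\beta\ge\eta$, we have $e^{-\beta k}/|I|\le Ce^{-\beta j}/|I'|$. So $\min(\pi(s,k),\pi(s',j))\ge c\varpi_i(s,k)$ for $s\in I$ and regular $s'\in I'$. Let $\mathcal E_I$ be the contribution of these moves to the Dirichlet form on the line. Jensen's inequality gives

$$\int_I\varpi_i\,(F-\bar F(I'))^2\,ds\le Cn^2\mathcal E_I. \tag{10}$$

If $I$ is itself a parent, restricting (10) to its regular points gives

$$e^{-\beta k}(\bar F(I)-\bar F(I'))^2\le Cn^2\mathcal E_I. \tag{11}$$

**The load on an edge.** A $k$-cell has $j$-length at most $c_0e^{-\eta(k-j)}$, and each cell meets its parent. All descendants of a $j$-cell thus lie in an arc of bounded $j$-length. At most $CN(k-j)$ of them have level $k$. By Proposition 6, their total $\varpi_i$-mass is at most

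$$C\sum_{k=j}^nN(k-j)e^{-\beta k}\le Cn^{J+1}e^{-\beta j}. \tag{12}$$

Put $F_0=\int F(x,0)\,dx$. Expand $F(s,k)-F_0$ along the chain of ancestors, which has at most $n$ edges. The Cauchy–Schwarz inequality and (10)–(12) give

$$\sum_k\int\varpi_i(F-F_0)^2ds\le Cn^{J+4}\sum_I\mathcal E_I+Cn^{J+2}\int(F(s,0)-F_0)^2ds .$$

The terms $\mathcal E_I$ involve disjoint sets of moves. Integrate over parallel lines and sum over $i$. The last integral is then at most $C\mathcal E$, because uniform proposals at $T=0$ are always accepted. This is the required Poincaré inequality. ∎

### 7.2 All Replicas

Let $n$ be a large multiple of $n_*$. Write $\pi_m=\pi_{\beta_m}$, and let $*$ denote the replica with $\beta_*=\lceil nh\rceil/n$.

We have $Z_T\le CN(T)$, so $\Xi(\beta_*)\le Cn^{J+1}$. Also $Z_0=1$ and $Z_n\ge cv_\rho e^{hn}$. Hence $\pi_*$ gives inverse polynomial probability to both $T=0$ and $T=n$. The ratio $\pi_m/\pi_*$ is a monotone function of $T$ alone, so it is largest at one of these two values. Therefore

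$$\pi_m\le H\pi_*\quad\text{for all }m,\qquad H=n^{O(1)}. \tag{13}$$

By the Efron–Stein inequality, the variance of a function of all replicas is bounded by the sum of the mean square changes caused by resampling one replica. Proposition 10 controls this change for replica $*$.

For $m\ne*$, take independent $X,X',Y\sim\pi_m$ and $Z\sim\pi_*$. In the slots $(m,*)$, use the path

$$(X,Z)\to(X,Y)\to(Y,X)\to(Y,X')\to(X',Y)\to(X',Z).$$

The first, third and fifth steps change only slot $*$. By (13), their laws are at most $H^2$ times that of an equilibrium resampling of this slot. The other two steps are exchanges, and

$$\pi_m(X)\pi_m(Y)\le H\min\{\pi_m(X)\pi_*(Y),\ \pi_m(Y)\pi_*(X)\}.$$

The minimum is the equilibrium flow of an attempted exchange. There are $O(n)$ replicas, and each pair is tried with probability at least $cn^{-2}$. So the variance is at most $n^{O(1)}$ times the Dirichlet form of REM. This proves part 1 of the theorem.

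### 7.3 Sampling and Counting

The initial law has density at most $((n+1)L^n)^{O(n)}=e^{O(n^2)}$ relative to equilibrium. The chain is lazy and reversible. By part 1, its distance from equilibrium is at most $\delta'$ after $n^{O(1)}\log(1/\delta')$ steps.

Proposition 6 and Lemma 7 give $|P_n|\ge ce^{hn}$. Together with Proposition 9, they give

$$\sum_p|\psi(p)-\mathbf 1_{P_n}(p)|\le e^{-cn}|P_n|. \tag{14}$$

Since $\Xi(0)\le Cn^Je^{hn}$, (6) shows that the equilibrium success probability $s_n$ is at least $cn^{-4d-J-1}$. By (6) and (14), the conditional output is uniform up to $O(e^{-cn})$. Choosing $\delta'$ as a small multiple of $\delta n^{-4d-J-1}$, and decreasing $c$, proves part 2.

For part 3, (6) and (14) give

$$|P_n|=(1+O(e^{-cn}))\,2^dn\,\Xi(0)\,s_n/v_\rho .$$

The ratio $\Xi(\beta_{m+1})/\Xi(\beta_m)$ is the $\pi_m$-mean of $e^{-T/n}$, which lies in $[e^{-1},1]$. For the last replica, $1/\Xi$ is the probability of $T=0$. This is at least $1/(n+1)$, because $Z_T\le L^T$.

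Thus $\Xi(0)s_n$ is a product of $O(n)$ means of $[0,1]$-valued variables or their reciprocals, and each mean is at least $n^{-O(1)}$. By Chebyshev's inequality, polynomially many independent runs estimate all of them to relative error $c\delta/n$, with probability at least $3/4$. This completes the proof of the theorem. ∎

## 8. Summary and Discussion

We have shown that REM on initial conditions samples and counts UPOs in polynomial time, for all smooth maps of positive entropy that satisfy (1). The proof explains the role of each part of the method. The moves on many scales connect a trajectory with its shorter ancestors. At $\beta\approx h$, no branch of the resulting forest is more than polynomially heavier than its root. Exchanges pass this fast relaxation to the other replicas, so only a lower bound $\chi$ on the entropy has to be known.

The degree of the polynomial and the integer $n_*$ depend on the map, and the proof does not supply practical values for them. No numerical experiments are reported, and the effect of rounding is not analysed.

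Two settings considered in [1] remain open: autonomous flows, and the joint search over parameters and initial conditions. Maps with several expanding directions are also outside the theorem, since Lemma 3 relies on there being only one.
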